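\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{The Cotlar--Stein lemma in the\\ Schatten--von Neumann classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Cotlar--Stein lemma bounds a sum of operators by the norms of two scalar matrices built from their pairwise products. Carbery began the search for a counterpart in the Schatten--von Neumann classes $S_p$. We prove the exact analogue: if $B=(b_{ij})$ and $C=(c_{ij})$ are symmetric matrices with $b_{ij}\geq\|T_i^*T_j\|_{S_{p/2}}^{1/2}$ and $c_{ij}\geq \|T_iT_j^*\|_{S_{p/2}}^{1/2}$, then
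$$
\Big\|\sum_j T_j\Big\|_{S_p}\leq \|B\|_{S_p}^{1/2}\,\|C\|_{S_p}^{1/2}
$$
for \emph{every real} $p\geq 4$. The majorant principle that gives this for integer $p$ is false for all other finite exponents. For $p\geq4$ the inequality contains Carbery's inequality, proved recently by Chen, Ivanisvili, Madrid and Wang, and strictly improves it. For positive semidefinite $B$ and $C$ we determine the full range of validity: it is $p\in\{1,2\}\cup[3,\infty]$. For all other $p\geq1$ the inequality fails with every constant, even for commuting operators.
\end{abstract}

\section{Introduction}

Let $\mathcal H$ be a complex Hilbert space. For $0<p<\infty$ we write $\|T\|_{S_p}=(\tr|T|^p)^{1/p}$, and $S_p=S_p(\mathcal H)$ is the class of compact operators for which this quantity is finite. The operator norm is denoted by $\|\cdot\|_\infty$ or $\|\cdot\|_{S_\infty}$, and $p'=p/(p-1)$. Scalar $N\times N$ matrices are regarded as operators on $\ell_2^N$.

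Let $T_1,\dots,T_N\in S_p$, and let $B=(b_{ij})$ and $C=(c_{ij})$ be symmetric matrices with nonnegative entries such that
\begin{align}\label{hyp}
\|T_i^*T_j\|_{S_{p/2}}\leq b_{ij}^2\quad\text{and}\quad \|T_iT_j^*\|_{S_{p/2}}\leq c_{ij}^2\qquad(1\leq i,j\leq N).
\end{align}
We ask for which $p$ it follows that
\begin{align}\label{CS}
\Bigl\|\sum_{j=1}^N T_j\Bigr\|_{S_p}\leq \|B\|_{S_p}^{1/2}\,\|C\|_{S_p}^{1/2}.
\end{align}
For $p=\infty$ this is the matrix form of the Cotlar--Stein lemma, see \cite{Cotlar1955} and \cite[Chapter~VII]{Stein1993}.

Almost-orthogonality for finite $p$ was first studied by Carbery \cite{Carbery2009}. He worked with the normalization
\begin{align}\label{alpha}
b_{ij}=c_{ij}=\alpha_{ij}\,(a_ia_j)^{1/2},\qquad a_j=\|T_j\|_{S_p},
\end{align}
and asked whether, for $p\geq2$,
\begin{align}\label{carb}
\Bigl\|\sum_{j=1}^N T_j\Bigr\|_{S_p}\leq \|(\alpha_{ij}^{p'})\|_\infty^{1/p'}\Bigl(\sum_{j=1}^N a_j^p\Bigr)^{1/p}.
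\end{align}
He obtained a weaker bound for even integers $p$. His questions led to sharpened triangle inequalities in $L^p$ for two functions \cite{CFIL2021,IM2020} and for many functions \cite{CFL2020,CDPIMW2026}. It was shown in \cite{CDPIMW2026} that the power $p'$ on $\alpha_{ij}$ cannot be raised, in particular not to the power $2$ that Carbery had proposed in the commutative case. Chen, Ivanisvili, Madrid and Wang \cite{CIMW2026} then proved \eqref{carb} for all $p\geq2$. The right-hand side of \eqref{carb} is an upper bound, of Hausdorff--Young type, for the right-hand side of \eqref{CS} (Remark~\ref{rem:carb}), and it can be larger by an arbitrary factor.

The proof in \cite{CIMW2026} passes from positive operators $T_j$ to the positive block operator $X=(T_i^{1/2}T_j^{1/2})_{i,j}$, which satisfies
\begin{align}\label{block}
\|X\|_{S_p}=\Bigl\|\sum_jT_j\Bigr\|_{S_p}\qquad\text{and}\qquad \|X_{ij}\|_{S_p}\leq b_{ij}.
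\end{align}
If $p$ is an integer, expanding the trace gives $\tr X^p\leq\tr B^p$, and \eqref{CS} follows. This is the classical Cotlar--Stein expansion, and we claim no novelty for it; see \cite{Carbery2009} for even $p$ and \cite[Theorem~3.3]{DGOYZ2026} for the block form. For real $p\geq2$, King \cite{King2003} bounded a positive $2\times2$ block operator by the matrix of its block norms. Other inequalities of this kind, for few block rows, are in \cite{Audenaert2008,VO2026}.

For general $N$ and non-integer $p$, however, \eqref{block} does \emph{not} imply $\|X\|_{S_p}\leq\|B\|_{S_p}$, even if $X$ and $B$ are positive definite scalar matrices (Subsection~\ref{sub:majorant}). This is the failure of the Hardy--Littlewood majorant principle \cite{HL1935,Boas1963}, which in Schatten classes is due to Peller and Simon, see \cite{Simon1981}. One might therefore expect \eqref{CS} to be confined to integer exponents. Our main result shows that it is not.

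\begin{theorem}\label{mainthm}
Let $T_1,\dots,T_N\in S_p(\mathcal H)$, and let $B$, $C$ be symmetric matrices with nonnegative entries satisfying \eqref{hyp}. Then
\[
\Bigl\|\sum_{j=1}^N T_j\Bigr\|_{S_p}\leq \|B\|_{S_p}^{1/2}\,\|C\|_{S_p}^{1/2}
\]
in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $4\leq p<\infty$;
\item[\textup{(ii)}] $3\leq p<4$, and $B$, $C$ are positive semidefinite.
\end{itemize}
\end{theorem}

Below $3$ only the integers survive.

\begin{theorem}\label{counter}
Let $1<p<3$, $p\neq2$, and let $K>0$. There are finitely many positive diagonal matrices $T_j$, and a positive semidefinite matrix $B=C$ with nonnegative entries satisfying \eqref{hyp}, such that $\|\sum_jT_j\|_{S_p}>K\|B\|_{S_p}$.
\end{theorem}

The exponents $p=1,2,3,\infty$ are elementary (Subsection~\ref{sub:integer}). Hence, for positive semidefinite coefficient matrices and $1\leq p\leq\infty$, inequality \eqref{CS} is valid if and only if
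\[
p\in\{1,2\}\cup[3,\infty].
\]
For arbitrary symmetric coefficient matrices the two theorems settle every exponent outside the interval $3<p<4$. We do not know whether positive semidefiniteness can be dropped there.

The gain over \eqref{carb} is easiest to see for coefficients that depend only on $i-j$.

\begin{corollary}\label{cor:fourier}
Let $\varphi\in L^p(\mathbb T)$ be real and even, with nonnegative Fourier coefficients. Assume that $4\leq p<\infty$, or that $3\leq p<4$ and $\varphi\geq0$. If $(T_j)_{j\in\mathbb Z}$ satisfies \eqref{hyp} and \eqref{alpha} with $\alpha_{ij}=\widehat\varphi(i-j)$, and $\sum_j\|T_j\|_{S_p}^p<\infty$, then $\sum_jT_j$ converges in $S_p$ and
\[
\Bigl\|\sum_{j}T_j\Bigr\|_{S_p}\leq\|\varphi\|_{L^p(\mathbb T)}\Bigl(\sum_j\|T_j\|_{S_p}^p\Bigr)^{1/p}.
\]
\end{corollary}

In this setting the constant in \eqref{carb} is $\|\widehat\varphi\|_{\ell_{p'}}$, which is at least $\|\varphi\|_{L^p}$. If $\widehat\varphi$ is supported on a $\Lambda(p)$ set, such as $\{0,\pm1,\pm2,\pm4,\pm8,\dots\}$, then $\|\varphi\|_{L^p}$ is comparable to $\|\widehat\varphi\|_{\ell_2}$. For such interactions square summability of the coefficients is enough, as Carbery had hoped, while $\|\widehat\varphi\|_{\ell_{p'}}$ may be infinite.

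\begin{remark}\label{rem:carb}
Inequality \eqref{CS} implies \eqref{carb}. Let $\kappa=\|(\alpha_{ij}^{p'})\|_\infty$ and $F(z)_{ij}=\alpha_{ij}^{p'(1+z)/2}(a_ia_j)^{p(1-z)/4}$. Then $\|F(it)\|_{S_2}^2\leq\kappa\sum_ja_j^p$, $\|F(1+it)\|_\infty\leq\kappa$ and $F(1-2/p)=B$. Interpolation gives $\|B\|_{S_p}\leq\kappa^{1/p'}(\sum_ja_j^p)^{1/p}$. This is the argument of \cite{CIMW2026}, applied to $B$ in place of $X$.
\end{remark}

\begin{remark}
If the $T_j$ are positive with mutually orthogonal ranges, equality holds in \eqref{CS} with $B=C=\diag(a_j)$. So the $S_p$ norm on the right cannot be replaced by any smaller unitarily invariant norm.
\end{remark}

\begin{remark}
Theorem~\ref{mainthm} appears to be new also for functions. On any measure space and for $p\geq4$ it gives
\[
\Bigl\|\sum_jf_j\Bigr\|_{L^p}\leq\Bigl\|\bigl(\|f_if_j\|_{L^{p/2}}^{1/2}\bigr)_{i,j}\Bigr\|_{S_p}.
\]
Indeed, approximate the $|f_j|$ from below by simple functions. These become diagonal matrices once the value on each atom of measure $w$ is multiplied by $w^{1/p}$.
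\end{remark}

We outline the proof of Theorem~\ref{mainthm}. Inequality \eqref{CS} tensorizes, so logarithmic losses are harmless and we may take the $T_j$ to be orthogonal projections $P_j$. A singular value $\eps$ of $P_iP_j$ then contributes $\eps^p$ to $\|X_{ij}\|_{S_p}^p$, but $\eps^{p/2}$ to $b_{ij}^p$. This surplus is discarded in \eqref{block}, and we keep it. After pigeonholing, a large eigenspace of $X$ forces many closed walks of even length $r\leq p$ in the graph of pairs $(i,j)$ that interact at one scale $\eps$. Such walks force \emph{every} entrywise majorant of the graph to have a large $S_p$ norm. The passage from $r$ to $p$ costs a factor $\eps^{-3(p-r)/2}$, and the surplus pays for it when $p\leq3r/2$. The intervals $[r,3r/2]$ with $r=4,6,8,\dots$ cover $[4,\infty)$.

The block operator $X$ is taken from \cite{CIMW2026}. Dyadic pigeonholing and the tensor power trick are standard. The count of closed walks is in the spirit of Shkredov's theorem \cite{Shkredov2008} that sets of large Fourier coefficients have many additive relations.

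Section~\ref{sec:proof} proves Theorem~\ref{mainthm} and Section~\ref{sec:counter} proves Theorem~\ref{counter}. Section~\ref{sec:remarks} treats countable families, Corollary~\ref{cor:fourier}, and the elementary facts quoted above.

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

Call a symmetric matrix $B$ with nonnegative entries \emph{admissible} for the positive operators $T_1,\dots,T_N$ if $\|T_iT_j\|_{S_{p/2}}\leq b_{ij}^2$ for all $i,j$. In Subsections~\ref{sub:proj} and~\ref{sub:pos} we prove that then
\begin{align}\label{pos}
\Bigl\|\sum_{j=1}^NT_j\Bigr\|_{S_p}\leq\|B\|_{S_p},
\end{align}
under the standing assumption
\begin{align}\label{standing}
4\leq p<\infty,\qquad\text{or}\qquad 3\leq p<4\ \text{ and $B$ is positive semidefinite.}
\end{align}
Arbitrary operators are treated in Subsection~\ref{sub:general}.

\subsection{A lemma on majorants}

An entrywise majorant $M$ of a matrix $A$ need not control $\|A\|_{S_p}$. Some of the consequences that such control would have, by H\"older's inequality, nevertheless remain true.

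\begin{lemma}\label{lem:major}
Let $A\neq0$ and $M$ be symmetric matrices with $0\leq A_{ij}\leq M_{ij}$. Let $2<p<\infty$ and define $\Lambda>0$ by $\|M\|_{S_p}^p=\Lambda^{p-2}\tr A^2$.
\begin{itemize}
\item[\textup{(a)}] If $r$ is an even integer with $4\leq r\leq p$, then $\tr A^r\leq\Lambda^{r-2}\tr A^2$.
\item[\textup{(b)}] If $3\leq p\leq4$ and $M$ is positive semidefinite, then $\tr(A^2M)\leq2\Lambda\tr A^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Dividing $A$ and $M$ by $\Lambda$, we may assume that $\Lambda=1$. Put $a=\tr A^2=\|M\|_{S_p}^p$.

(a) Write $\tr A^r=ax$ and $s=(r-1)p'$. Since $4\leq r\leq p$, we have $2<s\leq r$. As $r$ is even, H\"older's inequality for the eigenvalues of $A$ gives $\tr|A|^s\leq ax^\theta$, where $\theta=(s-2)/(r-2)\leq1$. The entries of $A^{r-1}$ are nonnegative, so
\[
ax=\tr A^r\leq\tr(MA^{r-1})\leq\|M\|_{S_p}\bigl(\tr|A|^s\bigr)^{1/p'}\leq a\,x^{\theta/p'}.
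\]
Since $\theta/p'<1$, it follows that $x\leq1$.

(b) Let $t=\tr(A^2M)$. Comparing entries and then using the Cauchy--Schwarz inequality,
\[
t^2\leq\bigl(\tr(AM^2)\bigr)^2\leq\tr\bigl(A(I+M)A\bigr)\,\tr\bigl(M^4(I+M)^{-1}\bigr)\leq(a+t)\,a.
\]
The last step uses $y^4/(1+y)\leq\min(y^3,y^4)\leq y^p$ for $y\geq0$. Hence $t\leq2a$.
\end{proof}

\subsection{Positive case: projections}\label{sub:proj}

For $N$ operators on $\mathbb C^d$ we write $u\lessapprox v$ if $u\leq K(\log(2+Nd))^K\,v$, where $K$ depends only on $p$.

\begin{proposition}\label{prop:proj}
Let $B$ be admissible for the orthogonal projections $P_1,\dots,P_N$ on $\mathbb C^d$, and assume \eqref{standing}. Then $\|\sum_jP_j\|_{S_p}\lessapprox\|B\|_{S_p}$.
\end{proposition}

\begin{proof}
Let $\mathcal K=\bigoplus_j\operatorname{ran}P_j$, so that $\dim\mathcal K\leq Nd$. Define $V:\mathcal K\to\mathbb C^d$ by $V(v_1,\dots,v_N)=\sum_jv_j$, and let $X=V^*V$. Since $VV^*=\sum_jP_j$, we have $0\leq X\leq NI$, and we must show that $\tr X^p\lessapprox\|B\|_{S_p}^p$. The block $X_{ij}$ has the same nonzero singular values as $P_iP_j$. Thus
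\begin{align}\label{Xblocks}
X_{jj}=I,\qquad\|X_{ij}\|_\infty\leq1,\qquad\|X_{ij}\|_{S_{p/2}}\leq b_{ij}^2.
\end{align}

\medskip\noindent\emph{Step 1: one spectral level.}
We have
\[
\tr X=\sum_j\rank P_j\leq\sum_jb_{jj}^p\leq\|B\|_{S_p}^p,
\]
so we may assume that $\tr X^p>2\tr X$. The eigenvalues smaller than $1$ then contribute at most half of $\tr X^p$. Splitting $[1,N]$ dyadically, we find $h\geq1$ such that the spectral projection $\Pi=\one_{[h,2h)}(X)$ has rank $R\geq1$ and
\begin{align}\label{level}
\tr X^p\lessapprox Rh^p,\qquad X\geq h\Pi.
\end{align}
It suffices to prove that $Rh^p\lessapprox\|B\|_{S_p}^p$.

\medskip\noindent\emph{Step 2: flattening the diagonal of $\Pi$.}
Let $\Delta=\bigoplus_j\Pi_{jj}$ be the block diagonal part of $\Pi$. Then $0\leq\Delta\leq I$, $\tr\Delta=R$, and the spectral projections of $\Delta$ are block diagonal. Put $\delta_0=(4N^2d)^{-1}$ and $Q_0=\one_{[0,\delta_0]}(\Delta)$. Then $I-Q_0$ is a sum of $L\lessapprox1$ projections of the form $\one_{(\delta,2\delta]}(\Delta)$. Moreover,
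\[
\|X^{1/2}Q_0\Pi\|_{S_2}^2\leq N\tr(Q_0\Pi)=N\tr(Q_0\Delta)\leq\tfrac14,
\]
whereas $\|X^{1/2}\Pi\|_{S_2}^2\geq Rh\geq1$. By the triangle inequality, one of the projections $Q=\one_{(\delta,2\delta]}(\Delta)$ satisfies $\|X^{1/2}Q\Pi\|_{S_2}^2\geq Rh/(4L^2)$. With $W=QXQ$ this reads
\begin{align}\label{WPi}
\tr(W\Pi)\geq\frac{Rh}{4L^2}.
\end{align}

Let $n=\rank Q$. Since $X_{jj}=I$, we have $\tr W=n$. Also $n\delta\leq\tr\Delta=R$. The operator $Q\Pi Q$ is positive and its diagonal blocks have norm at most $2\delta$. Therefore
\begin{align}\label{Piblocks}
\|(Q\Pi Q)_{ij}\|_\infty\leq\frac{2R}{n}\qquad\text{for all }i,j.
\end{align}

By \eqref{WPi}, $Rh\lessapprox\tr W=n$. Together with \eqref{level} this gives $\tr W^p\leq\tr X^p\lessapprox nh^{p-1}$. H\"older's inequality between the exponents $1$ and $p$ now yields
\begin{align}\label{W43}
\tr W^{4/3}\lessapprox nh^{1/3}.
\end{align}

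\medskip\noindent\emph{Step 3: one scale of interaction.}
The blocks $W_{ij}$ are compressions of the $X_{ij}$, so they obey the two norm bounds in \eqref{Xblocks}. Take the singular value decomposition of each block, and put $\eps_0=(8L^2N)^{-1}$. The terms with singular value at most $\eps_0$ form a block operator of norm at most $N\eps_0$. They contribute at most $R/(8L^2)$ to $\tr(W\Pi)$, which is at most half of the lower bound in \eqref{WPi}.

Group the other terms into the pieces
\[
W_{ij}^\eps=W_{ij}\,\one_{(\eps,2\eps]}(|W_{ij}|),\qquad\eps=2^l\eps_0<1,\quad l=0,1,2,\dots,
\]
and note that $(W_{ij}^\eps)^*=W_{ji}^\eps$. For each $\eps$, sort the nonzero pieces by the dyadic size of their rank. This produces $\lessapprox1$ classes in all. Hence there are $\eps<1$ and $k\geq1$ such that the symmetric set
\[
E=\{(i,j):\ k\leq\rank W_{ij}^\eps<2k\}
\]
and the self-adjoint operator $Y=QYQ$ with blocks $Y_{ij}=\one_E(i,j)\,W_{ij}^\eps$ satisfy
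\begin{align}\label{YPi}
Rh\lessapprox\tr(Y\Pi).
\end{align}
Let $A$ be the indicator matrix of $E$, so that $\tr A^2=|E|\geq1$, and put
\[
\mu=\eps^2k|E|.
\]

We record three facts. First, $Y_{ij}$ is a part of the singular value decomposition of $W_{ij}$, so
\begin{align}\label{YW}
\tr(YW)=\|Y\|_{S_2}^2\geq\mu.
\end{align}
Second, $\|Y_{ij}\|_{S_1}\leq4\eps k$. By \eqref{Piblocks}, $\tr(Y\Pi)=\tr(YQ\Pi Q)\leq8\eps k|E|R/n$. Comparing with \eqref{YPi} we get
\begin{align}\label{mass}
\eps hn\lessapprox\mu.
\end{align}
Third, for $(i,j)\in E$ we have $b_{ij}^2\geq\|W_{ij}\|_{S_{p/2}}\geq\eps k^{2/p}$. Thus
\[
M=\eps^{-1/2}k^{-1/p}B
\]
is an entrywise majorant of $A$. Let $\Lambda$ be as in Lemma~\ref{lem:major} and put $\lambda=\eps\Lambda$. Then $\mu\lambda^{p-2}=\eps^pk\|M\|_{S_p}^p$, that is,
\begin{align}\label{surplus}
\mu\lambda^{p-2}=\eps^{p/2}\|B\|_{S_p}^p.
\end{align}
The factor $\eps^{p/2}$ is the surplus described in the introduction.

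\medskip\noindent\emph{Step 4: the case $p\geq4$.}
Let $r$ be even with $4\leq r\leq p$. Expand $\tr Y^r$ as a sum over the closed walks of length $r$ in $E$. There are $\tr A^r$ terms, each of modulus at most $2k(2\eps)^r$. By Lemma~\ref{lem:major}(a),
\begin{align}\label{walks}
\|Y\|_{S_r}^r=\tr Y^r\leq2^{r+1}k\eps^r\Lambda^{r-2}|E|=2^{r+1}\mu\lambda^{r-2}.
\end{align}

We first use this with $r=4$. By \eqref{YW}, H\"older's inequality and \eqref{W43},
\[
\mu^4\leq\|Y\|_{S_4}^4\,\bigl(\tr W^{4/3}\bigr)^3\lessapprox\mu\lambda^2\,n^3h.
\]
Inserting \eqref{mass} gives $\eps^3h^3\lessapprox\lambda^2h$, so
\begin{align}\label{gap}
h/\lambda\lessapprox\eps^{-3/2}.
\end{align}

Now let $r$ be the largest even integer not exceeding $p$. By \eqref{YPi} we have $Rh\lessapprox\|Y\|_{S_r}R^{1-1/r}$, and therefore $Rh^r\lessapprox\mu\lambda^{r-2}$ by \eqref{walks}. Using \eqref{surplus} and \eqref{gap},
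\[
Rh^p\lessapprox\mu\lambda^{p-2}(h/\lambda)^{p-r}\lessapprox\eps^{\frac p2-\frac32(p-r)}\|B\|_{S_p}^p=\eps^{\frac{3r}2-p}\|B\|_{S_p}^p.
\]
Since $\eps<1$ and $p<r+2\leq3r/2$, this proves the proposition for $p\geq4$.

\medskip\noindent\emph{Step 5: the case $3\leq p<4$.}
Here $M$ is positive semidefinite, and we count triangles. Put
\[
\tau=\tr(Y^2W)=\tr(Y^2X)=\sum_{i,j,l}\tr(Y_{ij}Y_{jl}X_{li}).
\]
By \eqref{Xblocks}, $\|X_{li}\|_{S_p}^p\leq\|X_{li}\|_{S_{p/2}}^{p/2}\leq b_{li}^p$. Also $\|Y_{ij}Y_{jl}\|_{S_{p'}}\leq8\eps^2k^{1/p'}A_{ij}A_{jl}$. H\"older's inequality and Lemma~\ref{lem:major}(b) give
\begin{align}\label{triangles}
\tau\leq8\eps^{5/2}k\tr(A^2M)\leq16\,\eps^{-1/2}\mu\lambda.
\end{align}

By \eqref{YW} and the Cauchy--Schwarz inequality, $\mu^2\leq\tr(Y^2W)\tr W=\tau n$. Combined with \eqref{triangles} and \eqref{mass}, this proves \eqref{gap} again. Next, by \eqref{level}, the Cauchy--Schwarz inequality and \eqref{YPi},
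\[
\tau\geq h\tr(Y^2\Pi)\geq\frac hR\bigl(\tr(Y\Pi)\bigr)^2\gtrapprox Rh^3.
\]
Therefore, by \eqref{triangles}, \eqref{surplus} and \eqref{gap},
\[
Rh^p\lessapprox\eps^{-1/2}\mu\lambda^{p-2}(h/\lambda)^{p-3}\lessapprox\eps^{4-p}\|B\|_{S_p}^p\leq\|B\|_{S_p}^p.\qedhere
\]
\end{proof}

\subsection{Positive case: removing the logarithms}\label{sub:pos}

Let $T_1,\dots,T_N$ be positive operators on $\mathbb C^d$, not all zero. Let $B$ be admissible and assume \eqref{standing}. By homogeneity we may take $\max_j\|T_j\|_\infty=1$. Then $\|B\|_{S_p}\geq\max_jb_{jj}\geq1$.

Put $P_{j,l}=\one_{(2^{-l-1},2^{-l}]}(T_j)$ for $l\geq0$. We can write $P_{j,l}=G_{j,l}T_j=T_jG_{j,l}$ with $\|G_{j,l}\|_\infty\leq2^{l+1}$. Hence $2^{l+1}B$ is admissible for $P_{1,l},\dots,P_{N,l}$. Let $l_0$ be the least positive integer with $2^{l_0}\geq Nd$. Since
\[
0\leq T_j\leq\sum_{0\leq l<l_0}2^{-l}P_{j,l}+2^{-l_0}I,
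\]
Proposition~\ref{prop:proj} gives
\begin{align}\label{withlog}
\Bigl\|\sum_jT_j\Bigr\|_{S_p}\leq\sum_{0\leq l<l_0}2^{-l}\Bigl\|\sum_jP_{j,l}\Bigr\|_{S_p}+1\lessapprox\|B\|_{S_p}.
\end{align}

For $s\geq1$ consider the $N^s$ operators $T_{j_1}\otimes\dots\otimes T_{j_s}$ on $\mathbb C^{d^s}$. Their sum is $(\sum_jT_j)^{\otimes s}$. Schatten norms are multiplicative under tensor products, so $B^{\otimes s}$ is admissible for this family. It is positive semidefinite if $B$ is. By \eqref{withlog},
\[
\Bigl\|\sum_jT_j\Bigr\|_{S_p}^s\leq K\bigl(s\log(2+Nd)\bigr)^K\|B\|_{S_p}^s,
\]
with $K$ depending only on $p$. Taking $s$-th roots and letting $s\to\infty$ proves \eqref{pos} in finite dimensions.

Finally, let $T_j\in S_p(\mathcal H)$ be positive, and put $T_j^{(m)}=T_j\one_{(1/m,\infty)}(T_j)$. These operators have finite rank, so they act on a common finite-dimensional subspace. The product $T_i^{(m)}T_j^{(m)}$ is $T_iT_j$ multiplied on both sides by projections, so $B$ remains admissible. Since $T_j^{(m)}\to T_j$ in $S_p$, inequality \eqref{pos} follows.

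\subsection{General case (arbitrary operators)}\label{sub:general}

Let $T_j=U_j|T_j|$ be the polar decomposition. Then $T_j=|T_j^*|^{1/2}U_j|T_j|^{1/2}$. So $\sum_jT_j$ is the product of the row $(|T_j^*|^{1/2})_j$, the contraction $\diag(U_j)$, and the column $(|T_j|^{1/2})_j$. By H\"older's inequality,
\begin{align}\label{rowcol}
\Bigl\|\sum_jT_j\Bigr\|_{S_p}\leq\Bigl\|\sum_j|T_j^*|\Bigr\|_{S_p}^{1/2}\Bigl\|\sum_j|T_j|\Bigr\|_{S_p}^{1/2}.
\end{align}
Furthermore,
\[
|T_i^*|\,|T_j^*|=U_i\,T_i^*T_j\,U_j^*,\qquad|T_i|\,|T_j|=U_i^*\,T_iT_j^*\,U_j.
\]
By \eqref{hyp}, $B$ is admissible for $(|T_j^*|)$ and $C$ is admissible for $(|T_j|)$. Applying \eqref{pos} to both factors in \eqref{rowcol} finishes the proof of Theorem~\ref{mainthm}.\qed

\section{Proof of Theorem~\ref{counter}}\label{sec:counter}

In both ranges we find one family that violates \eqref{pos}, and then pass to the tensor powers $(T_{j_1}\otimes\dots\otimes T_{j_s})$, which are again positive and diagonal.

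\subsection{The case \texorpdfstring{$1<p<2$}{1<p<2}}

Let $T_1=\diag(1,x^2)$ and $T_2=\diag(x^2,1)$ with $x>0$ small. The matrix $B$ with $b_{11}=b_{22}=(1+x^{2p})^{1/p}$ and $b_{12}=b_{21}=2^{1/p}x$ is admissible and positive definite. As $x\to0$,
\begin{align*}
\|T_1+T_2\|_{S_p}^p&=2+2px^2+o(x^2),\\
\|B\|_{S_p}^p&=2+p(p-1)2^{2/p}x^2+o(x^2).
\end{align*}
Since $2^y\leq1+y$ on $[0,1]$, we have $(p-1)2^{2/p}\leq4(p-1)/p<2$. So $\|B\|_{S_p}<\|T_1+T_2\|_{S_p}$ for small $x$. For the $s$-th tensor power, with the matrix $B^{\otimes s}$, the ratio of the two sides tends to infinity.

\subsection{The case \texorpdfstring{$2<p<3$}{2<p<3}}

Fix $0<x<1/4$ and put $t=x+x^2$. Let $T_1,\dots,T_n$ be the coordinate projections of $\mathbb C^n$, let $T_0=(t/n)I$, and put $Z=\sum_{j=0}^nT_j$. Then
\begin{align}\label{Zlimit}
\lim_{n\to\infty}\bigl(\|Z\|_{S_p}^p-n\bigr)=pt=px+px^2.
\end{align}
An admissible matrix $B$ is given by
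\[
b_{00}=tn^{1/p-1},\qquad b_{0j}=b_{j0}=\sqrt{t/n},\qquad b_{jj}=1\qquad(1\leq j\leq n),
\]
with all other entries zero. Its eigenvalues are $1$, with multiplicity $n-1$, together with those of
\[
\begin{pmatrix}1&\sqrt t\\ \sqrt t&tn^{1/p-1}\end{pmatrix}.
\]
These two eigenvalues are at least $-x$, and they converge to $1+x$ and $-x$ as $n\to\infty$.

To compensate for the negative eigenvalue, let
\[
g(y)=y+2x(1-y)^2=2x+(1-4x)y+2xy^2,\qquad G=g(B).
\]
The coefficients of $g$ are nonnegative, so $G$ has nonnegative entries. Also $g(y)\geq|y|$ for all $y\geq-x$. Since $g(1)=1$, $g(1+x)=1+x+2x^3$ and $g(-x)=O(x)$,
\[
\lim_{n\to\infty}\bigl(\|G\|_{S_p}^p-n\bigr)=px+\frac{p(p-1)}2x^2+O(x^p).
\]
Compare this with \eqref{Zlimit}. Because $2<p<3$, we can choose $x$ small, and then $n$ large, so that $\|G\|_{S_p}<\|Z\|_{S_p}$.

Now put $B_s=B^{\otimes s}+G^{\otimes s}$. This matrix dominates $B^{\otimes s}$ entrywise, so it is admissible for the $s$-th tensor power of the family. Its eigenvalues are
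\[
y_1\cdots y_s+g(y_1)\cdots g(y_s),
\]
where the $y_i$ run over the eigenvalues of $B$. As $g(y_i)\geq|y_i|$, the matrix $B_s$ is positive semidefinite and $\|B_s\|_{S_p}\leq2\|G\|_{S_p}^s$. Hence $\|Z^{\otimes s}\|_{S_p}/\|B_s\|_{S_p}\to\infty$, which proves Theorem~\ref{counter}.\qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{Countable families}

Theorem~\ref{mainthm} remains true for a sequence $(T_j)_{j\geq1}$, provided that $B,C\in S_p(\ell_2)$. The compressions of $B$ and $C$ to finite subsets of $\{m,m+1,\dots\}$ have $S_p$ norms tending to zero uniformly as $m\to\infty$, and they inherit positive semidefiniteness. The theorem, applied to these subfamilies, shows that $\sum_jT_j$ converges unconditionally in $S_p$. Inequality \eqref{CS} then passes to the limit.

\begin{proof}[Proof of Corollary~\ref{cor:fourier}]
Let $\mathcal F:\ell_2(\mathbb Z)\to L^2(\mathbb T)$ be the Fourier isometry, and regard functions $f$ on $\mathbb T$ and $u$ on $\mathbb Z$ as multiplication operators. The Kato--Seiler--Simon inequality states that
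\[
\|f\mathcal Fu\|_{S_q}\leq\|f\|_{L^q}\|u\|_{\ell_q}\qquad(2\leq q\leq\infty).
\]
It is an identity for $q=2$, is trivial for $q=\infty$, and follows in between by interpolation, as in \cite[Theorem~4.1]{Simon2005}. Let $\Gamma=|\varphi|^{1/2}\mathcal Fa^{1/2}$, where $a=(a_j)$. The matrix in \eqref{alpha} is $B=\Gamma^*\sgn(\varphi)\Gamma$, and it is positive semidefinite if $\varphi\geq0$. Therefore $\|B\|_{S_p}\leq\|\Gamma\|_{S_{2p}}^2\leq\|\varphi\|_{L^p}\|a\|_{\ell_p}$, and the countable version of Theorem~\ref{mainthm} applies.
\end{proof}

\subsection{Integer exponents and \texorpdfstring{$p=\infty$}{p=infinity}}\label{sub:integer}

The reduction in Subsection~\ref{sub:general} is valid for all $1\leq p\leq\infty$, so it is enough to check \eqref{pos} for an arbitrary admissible $B$. For $p=1$ we have $\sum_j\tr T_j\leq\tr B\leq\|B\|_{S_1}$. For an integer $p\geq2$, H\"older's inequality and \eqref{block} give
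\[
\tr X^p\leq\sum_{j_1,\dots,j_p}\|X_{j_1j_2}\|_{S_p}\cdots\|X_{j_pj_1}\|_{S_p}\leq\tr B^p\leq\|B\|_{S_p}^p.
\]
For $p=\infty$, the norm of a block operator is at most the norm of the matrix of its block norms, and this is at most $\|B\|_\infty$.

\subsection{The block norms alone do not suffice}\label{sub:majorant}

The following variant of the classical examples \cite{Boas1963,Simon1981} shows that Theorem~\ref{mainthm} cannot be deduced from \eqref{block} for any non-integer $p$. Put $\ell=\lfloor p\rfloor+2$, so that $\binom p\ell<0$. Let $A_+$ be the adjacency matrix of the cycle of length $\ell$, and let $A_-$ be obtained from it by changing the sign of one edge. Then $\tr A_-^m=\tr A_+^m$ for $m<\ell$, while $\tr A_-^\ell=\tr A_+^\ell-4\ell$. For small $\delta>0$ the matrices $X=I+\delta A_-$ and $B=I+\delta A_+$ are positive definite and satisfy $|X_{ij}|=b_{ij}$. Nevertheless
\[
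\tr X^p-\tr B^p=-4\ell\binom p\ell\delta^\ell+O(\delta^{\ell+1})>0.
\]
This $X$ is the Gram matrix of unit vectors. For the corresponding rank-one projections, \eqref{hyp} requires $b_{ij}\geq\delta^{1/2}$ on the edges of the cycle, so there is no conflict with Theorem~\ref{mainthm}.

\section*{Use of artificial intelligence tools}

This paper, including its proofs, was produced by an AI system. No step relies on numerical computation.

\end{document}
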